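\documentclass[paper=a4,fontsize=11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,stmaryrd,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\LTL}{\mathsf{LTL}}
\newcommand{\MSO}{\mathsf{MSO}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\R}{\mathbin{\mathsf{R}}}
\newcommand{\sneg}{{\sim}}
\newcommand{\dfn}{\coloneqq}
\newcommand{\timp}{\rightarrowtriangle}
\newcommand{\LR}{\Leftrightarrow}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\fm}[1]{\mathsf{#1}}
\newcommand{\ulp}{\mathrm{ulp}}
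\newcommand{\ulc}{\mathrm{ulc}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\qee}[1]{\exists^{\subseteq}_{#1}}
\newcommand{\qaa}[1]{\forall^{\subseteq}_{#1}}
\newcommand{\qe}[1]{\exists^{1}_{#1}}
\newcommand{\qa}[1]{\forall^{1}_{#1}}
\renewcommand{\phi}{\varphi}

\title{On the Complexity of Team Semantics for Linear Temporal Logic with and without Negation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textbf{Abstract.}
Under synchronous team semantics, linear temporal logic (LTL) describes properties of sets of traces.
L\"uck showed that, with Boolean negation, its model checking and satisfiability problems are equivalent to third-order arithmetic.
He asked whether satisfiability is already hard at temporal depth one.
We prove that it is, even with a single proposition.
This gives a dichotomy for all fragments defined by operators, temporal depth and number of propositions.

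We then remove negation altogether, and settle the model checking problem posed by Krebs, Meier, Virtema and Zimmermann.
It is undecidable, and in fact $\Sigma^1_1$-complete, already for the fixed formula $\G(p\lor\F p)\lor\G(p\lor\F p)$.
It stays in $\Sigma^1_1$ when Boolean disjunction and dependence, inclusion or other generalized atoms are added.
Every negation-free fragment defined by operators and depth is shown to be decidable or complete for one of $\Sigma^0_1$, $\Pi^0_1$ and $\Sigma^1_1$.
\end{abstract}

\section{Introduction}

A formula of linear temporal logic (LTL)~\cite{Pnueli} constrains each execution of a system separately.
Many requirements compare several executions, for instance that all of them terminate within a common time bound, or that an output does not leak a secret.
Such requirements are called \emph{hyperproperties}~\cite{CS}.
The logic HyperLTL~\cite{CFKMRS} expresses many of them by quantifying over traces.

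\emph{Team semantics}, introduced for LTL by Krebs et al.~\cite{KMVZ18}, keeps the syntax of LTL and evaluates a formula on a set of traces, called a team.
In its synchronous version, which is the one studied here, the temporal operators move all traces by the same amount, and a disjunction splits the team in two.
The logic is often extended by atoms for dependence or inclusion, or by the Boolean negation $\sneg$.

\smallskip

With negation, the complexity of the full logic $\LTL(\sneg)$ was determined by L\"uck~\cite{Luck}.
Model checking, satisfiability and finite satisfiability are equivalent to truth in third-order arithmetic, and their countable variants to truth in second-order arithmetic.
Kontinen and Sandstr\"om~\cite{KS} extended this to stronger logics.
L\"uck's lower bounds need only the operator $\F$, but they use an unbounded number of propositions and, for satisfiability, temporal depth two.
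He left open satisfiability at depth one, where HyperLTL is undecidable~\cite{MZ}.
He also asked about a bounded number of propositions, and about restrictions of negation.

Without negation, much less was known.
Satisfiability is $\mathbf{PSPACE}$-complete, and model checking is in $\mathbf{PSPACE}$ for formulas without disjunction~\cite{KMVZ18}.
Virtema et al.~\cite{VHFKY} proved that model checking is decidable for so-called left-flat formulas.
They also showed that it is $\Sigma^0_1$-hard once inclusion atoms and Boolean disjunction are added, and $\Sigma^1_1$-hard with a universal subteam quantifier on top of these.
For plain LTL with team semantics the problem was left open in~\cite{KMVZ18} and again in~\cite{KMVZ24}.
The lower bounds recorded there are $\mathbf{PSPACE}$, and $\mathbf{NEXPTIME}$ with dependence atoms.

\smallskip

\textbf{Contributions.}
We classify the fragments of both logics.
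Below, $\calO\subseteq\{\X,\F,\G,\mathsf{U},\mathsf{R}\}$ is a set of operators and $k\le\omega$ bounds the temporal depth.
As in~\cite{Luck}, $\mathbf{\Delta^3_0}$ and $\mathbf{\Delta^2_0}$ are the sets of true sentences of third-order and second-order arithmetic.
The first two theorems strengthen the two main theorems of~\cite{Luck} to every undecidable fragment of this kind.

\begin{theorem}\label{thm:neg}
Let $1\le n\le\omega$, and let $L$ consist of the formulas of $\LTL_k(\sneg,\calO)$ with at most $n$ propositions.
If $k\ge1$ and $\calO\not\subseteq\{\X\}$, then model checking, satisfiability and finite satisfiability of $L$ are logspace-equivalent to $\mathbf{\Delta^3_0}$, and countable satisfiability is logspace-equivalent to $\mathbf{\Delta^2_0}$.
For model checking, one fixed structure with two states suffices.
In all other cases, the four problems are decidable.
\end{theorem}

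\begin{theorem}\label{thm:restricted}
Let $L$ be as above, with $k\ge1$ and $\calO\not\subseteq\{\X\}$.
If $\calC$ is the class of ultimately periodic or of ultimately constant traces, then $\calC$-restricted model checking, satisfiability and finite satisfiability of $L$ are logspace-equivalent to $\mathbf{\Delta^2_0}$.
\end{theorem}

Next, we show that no restriction of negation alone can make model checking decidable.
In the following two theorems, completeness refers to computable many-one reductions.

\begin{theorem}\label{thm:plain}
Model checking of $\LTL$ with team semantics is $\Sigma^1_1$-complete.
It is $\Sigma^1_1$-hard for the fixed formula
\[
\G(p\lor\F p)\;\lor\;\G(p\lor\F p),
\]
and it remains in $\Sigma^1_1$ if Boolean disjunction and arbitrary generalized atoms are added.
\end{theorem}

In particular, this gives the exact complexity of the extension by dependence atoms from~\cite{KMVZ18}, and of the extension by inclusion atoms and Boolean disjunction from~\cite{VHFKY}.

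\begin{theorem}\label{thm:fragments}
Model checking of $\LTL_k(\calO)$ is decidable for $k\le1$.
For $k\ge2$ its complexity is as follows, and each lower bound holds for a fixed formula.
\begin{center}
\begin{tabular}{ll}
\toprule
$\calO\subseteq\{\X,\F\}$ or $\calO\subseteq\{\X,\G\}$ & decidable\\
$\mathsf{U}\in\calO\subseteq\{\X,\F,\mathsf{U}\}$ & $\Sigma^0_1$-complete\\
$\mathsf{R}\in\calO\subseteq\{\X,\G,\mathsf{R}\}$ & $\Pi^0_1$-complete\\
$\calO$ meets both $\{\F,\mathsf{U}\}$ and $\{\G,\mathsf{R}\}$ & $\Sigma^1_1$-complete\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}

The decidable cases of Theorem~\ref{thm:fragments} follow from~\cite{VHFKY}, and the upper bounds in the hard cases of Theorems~\ref{thm:neg} and~\ref{thm:restricted} are from~\cite{Luck}.

In Section~\ref{sec:sat}, we prove Theorems~\ref{thm:neg} and~\ref{thm:restricted}.
We keep L\"uck's idea of reserving one subteam for each variable and simulating a quantifier by shrinking that subteam.
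The new difficulty is that we have neither propositions to name these subteams nor access to the order of time.
We recognize them instead by the way their traces intersect a finite, definable subteam.

Section~\ref{sec:upper} contains the upper bounds for negation-free formulas, and Section~\ref{sec:mc} the lower bounds.
The latter start from the observation that $\G(p\lor\F p)$ asserts the existence of a function on time points, so that it acts like a dependence atom over $\N$.
That disjunctions of dependence atoms can encode hard constraint problems is known for finite teams from work of Jarmo Kontinen~\cite{JK}.
Like Virtema et al.~\cite{VHFKY}, we reduce from counter machines.
They store a counter as a number of traces, whereas we store it as the distance between a time point and its image.

\section{Preliminaries}

\paragraph{Traces and structures}
A \emph{label} is a set of propositions, a \emph{trace} is an infinite sequence $t=t(0)t(1)\cdots$ of labels, and $t^i$ is its suffix $t(i)t(i+1)\cdots$.
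A \emph{structure} $\calK$ is a finite directed graph with a root, in which every state has a successor and carries a finite label.
The set of traces along the infinite paths from the root is $T(\calK)$.
Its ultimately periodic and ultimately constant members form $T_\ulp(\calK)$ and $T_\ulc(\calK)$, respectively.

\paragraph{Automata and arithmetic}
We use B\"uchi's theorems in the following form~\cite{Thomas}.
The monadic second-order ($\MSO$) theory of $(\N,<)$ is decidable.
The languages definable in it are effectively the $\omega$-regular ones, that is, those accepted by B\"uchi automata.
Every non-empty $\omega$-regular language contains an ultimately periodic word.
For the classes $\Sigma^0_1$, $\Pi^0_1$ and $\Sigma^1_1$, see~\cite{Rogers}.
Recall that $\Sigma^1_1$-formulas are effectively closed under conjunction, disjunction, number quantifiers and existential set quantifiers.

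\subsection{Team semantics}

The formulas of $\LTL$ are built from literals $p,\neg p$ by $\land,\lor,\X,\F,\G,\mathsf{U},\mathsf{R}$.
A \emph{team} is a set $T$ of traces, and $T^i\dfn\{t^i\mid t\in T\}$.
A literal holds in $T$ if it holds in $t(0)$ for all $t\in T$.
Conjunction is as usual, and
\begin{alignat*}{2}
&T\vDash\phi\lor\psi &&\;\LR\; T=S\cup S'\text{ for some }S\vDash\phi\text{ and }S'\vDash\psi,\\
&T\vDash\X\phi &&\;\LR\; T^1\vDash\phi,\\
&T\vDash\F\phi &&\;\LR\; \exists k: T^k\vDash\phi,\\
&T\vDash\G\phi &&\;\LR\; \forall k: T^k\vDash\phi,\\
&T\vDash\phi\U\psi &&\;\LR\; \exists k:(T^k\vDash\psi\text{ and }\forall j<k:T^j\vDash\phi),\\
&T\vDash\phi\R\psi &&\;\LR\; \forall k:(T^k\vDash\psi\text{ or }\exists j<k:T^j\vDash\phi).
\end{alignat*}
The formula $\top\dfn p\lor\neg p$ holds in all teams, and $\bot\dfn p\land\neg p$ only in the empty one.
The fragment $\LTL_k(\calO)$ allows the temporal operators in $\calO$, nested at most $k$ deep.
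We omit $k$ if $k=\omega$.

Every $\LTL$-formula holds in the empty team and is \emph{downward closed}, that is, preserved under subteams~\cite{KMVZ18}.
Hence $\F\phi\equiv\top\U\phi$ and $\G\phi\equiv\bot\R\phi$.
It also follows, for a literal $\ell$ and $\psi\in\LTL$, that
\begin{equation}\label{eq:select}
T\vDash\ell\lor\psi\;\LR\;\{t\in T\mid \ell\text{ is false in }t(0)\}\vDash\psi .
\end{equation}
A formula is \emph{flat} if it holds in a team exactly when it holds in all its singleton subteams.

A \emph{generalized atom} $[\alpha_1,\dots,\alpha_r]_B$ consists of classical LTL-formulas $\alpha_i$ and a family $B$ of subsets of $\{0,1\}^r$~\cite{VHFKY}.
It holds in $T$ if the set of truth value vectors of $(\alpha_1,\dots,\alpha_r)$ on the traces of $T$ belongs to $B$.
Literals, non-emptiness, and the dependence, independence and inclusion atoms are of this form.
So is the connective $\neg$ in front of a compound formula, which~\cite{Luck} admits with the meaning that every trace falsifies that formula.
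The \emph{Boolean disjunction} $\phi\ovee\psi$ holds if $\phi$ holds or $\psi$ holds.
We write $\LTL^+$ for the closure of the generalized atoms under $\land,\lor,\ovee$ and the temporal operators.

\subsection{Team logic with negation}

The logic $\LTL(\sneg)$ adds to $\LTL$ the clause $T\vDash\sneg\phi\LR T\nvDash\phi$.
Following~\cite{Luck}, we put
\[
\phi\timp\psi\dfn\sneg(\phi\land\sneg\psi),\qquad
\qee{}\phi\dfn\top\lor\phi,\qquad
\qaa{}\phi\dfn\sneg\qee{}\sneg\phi .
\]
The last two formulas say that some, respectively every, subteam satisfies $\phi$.
In all our logics, truth depends only on the projection of the team to the propositions in the formula.
We therefore work over a finite set of labels.

\emph{Model checking} asks whether $T(\calK)\vDash\phi$.
A formula is \emph{satisfiable} if it holds in some team, \emph{countably satisfiable} if it holds in a countable team, and \emph{finitely satisfiable} if it holds in some $T(\calK)$.
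In the \emph{$\calC$-restricted} problems, the team is first intersected with the class $\calC$ of traces.

\begin{theorem}[{\cite[Section 4]{Luck}}]\label{thm:luck}
Model checking, satisfiability and finite satisfiability of $\LTL(\sneg)$ are logspace-reducible to $\mathbf{\Delta^3_0}$.
Countable satisfiability is logspace-reducible to $\mathbf{\Delta^2_0}$, and so are the three $\calC$-restricted problems if $\calC$ is the class of ultimately periodic or of ultimately constant traces.
\end{theorem}

\section{From third-order arithmetic to satisfiability}\label{sec:sat}

In this section, $p$ is the only proposition, and all formulas are in $\LTL_1(\sneg,\F)$.
We identify a trace with the set of positions at which $p$ holds.
A team is thus a family of subsets of $\N$, and $\F p$ says that its members have a common point.

\subsection{A monadic normal form}

We first pass to $\MSO$ over one binary relation symbol $E$.
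Let $V_\omega$ be the set of hereditarily finite sets, and $V_{\omega+1}\dfn\wp V_\omega$.
The following lemma is standard.

\begin{lemma}\label{lem:mso}
From a sentence $\phi$ of third-order arithmetic, one can compute in logspace an $\MSO$-sentence $\sigma$ with the following properties.
If $\phi$ is true, then $(V_{\omega+1},\in)\vDash\sigma$.
If $\sigma$ has any model, then $\phi$ is true.
The same holds for second-order arithmetic and $(V_\omega,\in)$.
\end{lemma}

\begin{proof}
Both structures are characterized up to isomorphism by a fixed $\MSO$-sentence.
State that $E$ is extensional and well-founded, so that every model is isomorphic to a transitive set with $\in$.
State further that there is a least subset $W$ of the universe that contains $\emptyset$ and, with $x$ and $y$, also $x\cup\{y\}$.
Then $W=V_\omega$.
For $V_\omega$, add that $W$ is the universe.
For $V_{\omega+1}$, add that the elements of the universe are exactly the subsets of $W$.

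Let $\sigma$ be the conjunction of this sentence with the usual translation of $\phi$.
Numbers are finite ordinals, on which $+$ and $\times$ are first-order definable in $(V_\omega,\in)$.
Tuples of numbers are iterated Kuratowski pairs.
A relation on $\N$ is therefore a subset of $V_\omega$.
It is the value of a set variable over $V_\omega$, and of a first-order variable over $V_{\omega+1}$.
A tuple $(A_1,\dots,A_r)$ of relations is the element $\bigcup_i\{i\}\times A_i$ of $V_{\omega+1}$, so third-order objects are values of set variables over $V_{\omega+1}$.
After bounding all arities as in~\cite[Section 5.1]{Luck}, the translation replaces each atom and quantifier by a fixed pattern.
Hence it runs in logspace.
\end{proof}

Fix such a sentence $\sigma$.
We may assume that it uses only $\neg,\land,\exists$, and that its variables are $v_5,\dots,v_m$ with $m\ge5$, each quantified once.

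\subsection{Representing sorts without propositions}

Two traces differ exactly if there is a position where one has $p$ and the other does not.
So we can count traces:
\[
\fm{le}_0\dfn\bot,\qquad
\fm{le}_1\dfn\sneg\F(\sneg p\land\sneg\neg p),\qquad
\fm{le}_r\dfn\bigvee_{j=1}^r\fm{le}_1,\qquad
\fm{eq}_r\dfn\fm{le}_r\land\sneg\fm{le}_{r-1}.
\]
Here $\fm{le}_r$ and $\fm{eq}_r$ hold in the teams with at most and exactly $r$ traces, respectively.
Call a team of $m$ pairwise disjoint traces an \emph{anchor}, and let
\begin{align*}
\fm{anc}&\dfn\fm{eq}_m\land\qaa{}(\fm{eq}_2\timp\sneg\F p),\\
\fm{has}&\dfn\qee{}\fm{anc},\\
\fm{uniq}&\dfn\fm{has}\land\sneg\qee{}\big((\fm{anc}\lor\fm{anc})\land\sneg\fm{le}_m\big).
\end{align*}
Two distinct anchors have more than $m$ traces together.
Hence $\fm{uniq}$ says that exactly one subteam is an anchor.

Let $T\vDash\fm{uniq}$, and let $A$ be its anchor.
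A subteam of $T$ satisfies $\fm{has}$ iff it includes $A$, and we then call it \emph{anchored}.
The \emph{rank} of a non-empty set $S\subseteq T\setminus A$ is
\[
\rk(S)\dfn\big|\{a\in A\mid a\cap{\textstyle\bigcap S}\neq\emptyset\}\big| .
\]
For $2\le i\le m$, the \emph{sort} $D_i$ consists of all $x\in T\setminus A$ with $\rk(\{x\})=i$.
For $i<j$, we call $x\in D_i$ and $y\in D_j$ \emph{adjacent} if $\rk(\{x,y\})\ge i$.
Sorts and adjacency depend only on $A$ and on the traces concerned, so they do not change when other traces are deleted.

For $s\in\{1,2\}$, $r\ge1$ and $i<j$, define
\begin{align*}
\fm{ext}_s&\dfn\fm{has}\land\fm{eq}_{m+s},\\
\fm{rk}_{s,r}&\dfn\qee{}\Big(\fm{eq}_{r+s}\land\bigvee_{l=1}^{r}(\fm{eq}_{s+1}\land\F p)\Big),\\
\fm{sort}_i&\dfn\fm{ext}_1\land\fm{rk}_{1,i}\land\sneg\fm{rk}_{1,i+1},\\
\fm{in}_i&\dfn\qee{}\fm{sort}_i,\\
\fm{only}_i&\dfn\fm{has}\land\qaa{}(\fm{ext}_1\timp\fm{sort}_i),\\
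\fm{two}_i&\dfn\qee{}(\fm{ext}_2\land\fm{only}_i),\\
\fm{adj}_{i,j}&\dfn\qee{}(\fm{ext}_2\land\fm{in}_i\land\fm{in}_j\land\fm{rk}_{2,i}),\\
\fm{non}_{i,j}&\dfn\qee{}(\fm{ext}_2\land\fm{in}_i\land\fm{in}_j\land\sneg\fm{rk}_{2,i}).
\end{align*}
Finally, we define quantifiers that shrink a single sort,
\[
\qee{i}\psi\dfn\fm{only}_i\lor(\fm{has}\land\psi),\qquad
\qe{i}\psi\dfn\qee{i}(\fm{in}_i\land\sneg\fm{two}_i\land\psi),\qquad
\qa{i}\psi\dfn\sneg\qe{i}\sneg\psi .
\]

\begin{lemma}\label{lem:sorts}
Let $U\subseteq T$ be anchored.
\begin{enumerate}
\item $U\vDash\fm{in}_i$ iff $U\cap D_i\ne\emptyset$, and $U\vDash\fm{two}_i$ iff $|U\cap D_i|\ge2$.
Moreover, $U\vDash\fm{only}_i$ iff $U\subseteq A\cup D_i$.
\item $U\vDash\fm{adj}_{i,j}$ iff some $x\in U\cap D_i$ and $y\in U\cap D_j$ are adjacent.
Likewise, $U\vDash\fm{non}_{i,j}$ iff some such $x$ and $y$ are not adjacent.
\item $U\vDash\qee{i}\psi$ iff $(U\setminus D_i)\cup Y\vDash\psi$ for some $Y\subseteq U\cap D_i$.
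The same holds for $\qe{i}$, with $Y$ a singleton.
\end{enumerate}
\end{lemma}

\begin{proof}
The subteams of $T$ that satisfy $\fm{ext}_s$ are the teams $A\cup S$ with $S\subseteq T\setminus A$ and $|S|=s$.
Consider $s+1$ traces of such a team that have a common point.
At most one of them is in $A$, so they form a set $S\cup\{a\}$ with $a\in A$ and $a\cap\bigcap S\ne\emptyset$.
A union of $r$ such sets has $r+s$ elements iff the $r$ traces $a$ are distinct.
Thus
\[
A\cup S\vDash\fm{rk}_{s,r}\;\LR\;\rk(S)\ge r .
\]
In particular, $\fm{sort}_i$ holds exactly in the subteams $A\cup\{x\}$ with $x\in D_i$.
This gives 1.\ and~2.

For 3., suppose $U=U'\cup U''$ with $U'\vDash\fm{only}_i$ and $U''\vDash\fm{has}\land\psi$.
Then $U'\subseteq A\cup D_i$ and $A\subseteq U''$, so $U''$ includes $U\setminus D_i$ and has the required form.
Conversely, given $Y$, take $U'=A\cup(U\cap D_i)$ and $U''=(U\setminus D_i)\cup Y$.
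The claim for $\qe{i}$ now follows from~1.
\end{proof}

Note that the anchor is passed to both sides of the split in 3.

\subsection{Translating monadic formulas}

The sort $D_2$ will be the universe of a structure.
Each of the other sorts consists of names for its elements, where $x\in D_i$ \emph{names} $d\in D_2$ if $d$ and $x$ are not adjacent.
For $3\le i\le m$, let
\[
\fm{ax}_i\dfn(\qa{2}\,\fm{non}_{2,i})\;\land\;\qa{i}\big(\fm{non}_{2,i}\land\sneg\qee{2}(\fm{two}_2\land\sneg\fm{adj}_{2,i})\big).
\]
By Lemma~\ref{lem:sorts}, $T\vDash\fm{ax}_i$ iff every $d\in D_2$ has a name in $D_i$ and every $x\in D_i$ names exactly one element.
In other words, naming is a surjection $\pi_i\colon D_i\to D_2$.
So every team $T$ that satisfies
\[
\xi\dfn\fm{uniq}\land\fm{in}_2\land\bigwedge_{i=3}^m\fm{ax}_i
\]
determines a structure $\mathfrak{A}_T\dfn(D_2,E_T)$, where
\[
E_T\dfn\{(\pi_3(x),\pi_4(y))\mid x\in D_3\text{ and }y\in D_4\text{ are adjacent}\}.
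\]

The variable $v_i$ is handled by the sort $D_i$.
Let $\fm{meet}_{i,j}\dfn\qe{2}(\fm{non}_{2,i}\land\fm{non}_{2,j})$, and translate as follows:
\begin{align*}
\rho(v_i=v_j)&\dfn\fm{meet}_{i,j},&
\rho(\neg\psi)&\dfn\sneg\rho(\psi),\\
\rho(v_j(v_i))&\dfn\fm{meet}_{i,j},&
\rho(\psi\land\psi')&\dfn\rho(\psi)\land\rho(\psi'),\\
\rho(E(v_i,v_j))&\dfn\qe{3}\qe{4}(\fm{meet}_{3,i}\land\fm{meet}_{4,j}\land\fm{adj}_{3,4}).
\end{align*}
Moreover, $\rho(\exists v_i\,\psi)$ is $\qe{i}\rho(\psi)$ if $v_i$ is a first-order variable, and $\qee{i}\rho(\psi)$ if it is a set variable.

\begin{lemma}\label{lem:translation}
If $T\vDash\xi$, then $T\vDash\rho(\sigma)$ iff $\mathfrak{A}_T\vDash\sigma$.
\end{lemma}

\begin{proof}
Let $\psi$ be a subformula of $\sigma$.
Let $U\subseteq T$ be an anchored team that includes $D_2$, $D_3$, $D_4$, and $D_i$ for every $v_i$ bound in $\psi$.
Assume that $|U\cap D_i|=1$ for every free first-order variable $v_i$ of $\psi$.
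Interpret each free variable $v_i$ by the set $\pi_i(U\cap D_i)$, or by its only element if $v_i$ is first-order.
We show by induction that $U\vDash\rho(\psi)$ iff $\psi$ holds in $\mathfrak{A}_T$ under this interpretation.

By Lemma~\ref{lem:sorts}, in every anchored team $U'\supseteq D_2$ the formula $\fm{meet}_{i,j}$ says that $\pi_i(U'\cap D_i)$ and $\pi_j(U'\cap D_j)$ intersect.
This settles equality and membership.
It also shows that $\rho(E(v_i,v_j))$ asks for adjacent names, in $D_3$ and $D_4$, of the values of $v_i$ and $v_j$.
This is the definition of $E_T$.

The Boolean cases are immediate.
For $\exists v_i$, we have $D_i\subseteq U$, and $\pi_i$ is onto.
Hence $\pi_i(Y)$ runs through all subsets of $D_2$ as $Y$ runs through the subsets of $D_i$, and likewise for singletons.
The other sorts are untouched, so Lemma~\ref{lem:sorts} and the induction hypothesis apply.
\end{proof}

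\subsection{The intended teams}

Let $\calK_2$ have two states, labeled $\emptyset$ and $\{p\}$, and all four edges, with the first state as its root.
Then $T(\calK_2)$ consists of all sets of positive integers.

\begin{lemma}\label{lem:intended}
Let $V$ be $V_{\omega+1}$ or $V_\omega$.
There is a team $T\subseteq T(\calK_2)$ with $T\vDash\xi$ and $\mathfrak{A}_T\cong(V,\in)$.
If $V=V_\omega$, then $T$ can be chosen within $T_\ulc(\calK_2)$.
\end{lemma}

\begin{proof}
Choose non-empty sets $N(d)\subseteq V_\omega$, for $d\in V$, such that $N(d')\not\subseteq N(d)$ whenever $d\ne d'$.
For $V=V_\omega$, take $N(d)\dfn\{d\}$.
For $V=V_{\omega+1}$, take the graph of the characteristic function of $d$ on $V_\omega$.
Identify $P\dfn\{m,m+1,\dots\}$ with the countable set $\{0,3,4,\dots,m\}\times V_\omega$, and define subsets of $P$ by
\begin{align*}
c_3(d)&\dfn(\{3\}\times N(d))\cup(\{0\}\times(\{d\}\cap V_\omega)),\\
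c_4(d)&\dfn(\{4\}\times N(d))\cup(\{0\}\times d),\\
c_i(d)&\dfn\{i\}\times N(d)\qquad(5\le i\le m),\\
c_2(d)&\dfn P\setminus(c_3(d)\cup\dots\cup c_m(d)).
\end{align*}
For $j\ge3$ and all $d,d'\in V$ we then have
\begin{equation}\label{eq:codes}
c_2(d)\cap c_j(d')=\emptyset\;\LR\;d=d',\qquad\qquad
c_3(d)\cap c_4(d')\ne\emptyset\;\LR\;d\in d'.
\end{equation}
In particular, all $c_i(d)$ are non-empty, and each map $c_i$ is injective.
Put
\[
A\dfn\{\{1\},\dots,\{m-1\},P\},\qquad x_i(d)\dfn\{1,\dots,i-1\}\cup c_i(d),
\]
and let $T$ consist of $A$ and all $x_i(d)$ with $2\le i\le m$ and $d\in V$.

The team $A$ is an anchor.
Every $x_i(d)$ contains the point $1$, and meets exactly $i\ge2$ members of $A$.
So a pairwise disjoint subteam that contains $x_i(d)$ has at most $1+(m-2)$ elements.
Hence $A$ is the only anchor, and $D_i=\{x_i(d)\mid d\in V\}$.

For $i<j$, the rank of $\{x_i(d),x_j(d')\}$ is $i$ if $c_i(d)$ meets $c_j(d')$, and $i-1$ otherwise.
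By~\eqref{eq:codes}, $T\vDash\xi$ with $\pi_j(x_j(d))=x_2(d)$, and $d\mapsto x_2(d)$ is an isomorphism from $(V,\in)$ to $\mathfrak{A}_T$.
If $V=V_\omega$, then $c_i(d)$ is finite for $i\ge3$.
Every trace of $T$ is then a finite or cofinite set, and so it is ultimately constant.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:neg} and~\ref{thm:restricted}]
Given an arithmetic sentence $\phi$, take $\sigma$ from Lemma~\ref{lem:mso} and let
\[
\theta\dfn\qee{}(\xi\land\rho(\sigma)).
\]
The only temporal subformulas of $\theta$ are $\F p$ and $\F(\sneg p\land\sneg\neg p)$.
The auxiliary formulas are built by a fixed number of nested loops of length $O(m)$, and each clause of $\rho$ uses its arguments once.
Hence $\theta$ is computable in logspace.

If $\theta$ holds in any team, then $\sigma$ has a model by Lemma~\ref{lem:translation}, so $\phi$ is true.
Conversely, let $\phi$ be true.
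In the third-order case, Lemmas~\ref{lem:translation} and~\ref{lem:intended} give $T(\calK_2)\vDash\theta$.
In the second-order case, they show that the countable teams $T_\ulc(\calK_2)$ and $T_\ulp(\calK_2)$ satisfy $\theta$.
So $\phi\mapsto\theta$ proves all the lower bounds for $\F$ at once.
They carry over to the other operators by
\[
\F\psi\;\equiv\;\sneg\G\sneg\psi\;\equiv\;\top\U\psi\;\equiv\;\sneg\big((\sneg\top)\R\sneg\psi\big),
\]
and Theorem~\ref{thm:luck} provides the upper bounds.

In the remaining cases of Theorem~\ref{thm:neg}, the only temporal operator in a formula is $\X$.
If the formula has depth $d$, its truth depends only on the set of prefixes of length $d+1$ in the team, and can be computed from this set.
There are finitely many such sets, and each is realized by a finite team.
Those realized by some $T(\calK)$ are the non-empty ones whose members share their first label.
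For a given $\calK$, the set is computable.
Thus all four problems are decidable.
\end{proof}

\section{From negation-free formulas to arithmetic}\label{sec:upper}

We turn to formulas without $\sneg$.
A disjunction ranges over the splits of a possibly uncountable team, so on its face it is a third-order quantifier.
We show that countable subteams suffice.

\subsection{Dense and countable subteams}

We use two topologies on traces.
The \emph{Cantor topology} has as a basis the sets of all traces with a given finite prefix.
The \emph{B\"uchi topology} has the $\omega$-regular languages as a basis (cf.~\cite{SS}).
The shift $t\mapsto t^1$ is continuous in both.
Literals define clopen sets in the first, and all classical LTL-formulas define clopen sets in the second.

\begin{lemma}\label{lem:dense}
Let $S\subseteq T\subseteq\cl(S)$, where $\cl$ is the closure in the B\"uchi topology.
If $\phi\in\LTL^+$ and $S\vDash\phi$, then $T\vDash\phi$.
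For $\phi\in\LTL$, the same holds with the Cantor topology.
\end{lemma}

\begin{proof}
We use induction on $\phi$.
The arguments of an atom take each vector of truth values on a clopen set.
This set meets $T$ iff it meets $S$, so the atom has the same truth value in both teams.
The cases $\land$ and $\ovee$ are immediate.

For $\lor$, let $S=S_1\cup S_2$ be a witnessing split, and put $T_i\dfn T\cap\cl(S_i)$.
Then $S_i\subseteq T_i\subseteq\cl(S_i)$, and $T=T_1\cup T_2$ because $\cl(S)=\cl(S_1)\cup\cl(S_2)$.

For the temporal operators, continuity gives $S^k\subseteq T^k\subseteq\cl(S^k)$ for every $k$.
So each immediate subformula that holds in $S^k$ also holds in $T^k$, and the semantic clauses are monotone in these facts.
\end{proof}

The next lemma is a L\"owenheim--Skolem argument, similar in spirit to the countable model theorem for HyperLTL~\cite{FZ}.

\begin{lemma}\label{lem:countable}
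If $\phi\in\LTL^+$ and $T\vDash\phi$, then there is a countable $C\subseteq T$ such that every $S$ with $C\subseteq S\subseteq T$ satisfies $\phi$.
\end{lemma}

\begin{proof}
Again we use induction.
For an atom, let $C$ contain one trace for each vector of truth values that occurs in $T$.
For $\land$ and $\ovee$, take the union of the sets obtained for those immediate subformulas that hold in $T$.
For a split $T=T_1\cup T_2$, take the union of the sets obtained for $T_1$ and $T_2$, and split $S$ into $S\cap T_1$ and $S\cap T_2$.

For a temporal operator, consider every $k$ and every immediate subformula $\psi$ with $T^k\vDash\psi$.
The induction hypothesis gives a countable $C_{k,\psi}\subseteq T^k$.
Let $C\subseteq T$ be countable with $C_{k,\psi}\subseteq C^k$ for all these pairs.
If $C\subseteq S\subseteq T$, then $T^k\vDash\psi$ implies $S^k\vDash\psi$, and hence $S\vDash\phi$.
\end{proof}

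\begin{theorem}\label{thm:sigma11-upper}
Model checking of $\LTL^+$ is in $\Sigma^1_1$.
\end{theorem}

\begin{proof}
An $\omega$-regular language that meets $T(\calK)$ meets it in a non-empty $\omega$-regular set, and hence in an ultimately periodic trace.
Thus the countable team $T_\ulp(\calK)$ is dense in $T(\calK)$ in the B\"uchi topology.
By Lemmas~\ref{lem:dense} and~\ref{lem:countable},
\[
T(\calK)\vDash\phi\;\LR\;S\vDash\phi\text{ for some countable }S\text{ with }T_\ulp(\calK)\subseteq S\subseteq T(\calK).
\]
An enumeration $(t_n)_{n\ge0}$ of $S$ is coded by one set of numbers.
Both inclusions are arithmetical in this code.
Indeed, by K\"onig's lemma a trace is in $T(\calK)$ iff each of its prefixes labels a path from the root, and ultimately periodic traces have finite descriptions.

By recursion on $\psi$, we compute a $\Sigma^1_1$-formula, with the code, a set $I$ and a number $k$ as parameters, which states that $\{t_n^k\mid n\in I\}\vDash\psi$.
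Atoms are arithmetical.
The connectives $\land$ and $\ovee$ become conjunction and disjunction.
A split existentially quantifies two sets with union $I$, and the temporal operators contribute number quantifiers.
So $(\calK,\phi)$ is effectively mapped to an equivalent $\Sigma^1_1$-sentence, and the set of true $\Sigma^1_1$-sentences is in $\Sigma^1_1$.
\end{proof}

Lemma~\ref{lem:dense} also allows us to describe a team by an automaton instead of a structure.

\begin{corollary}\label{cor:regular}
Given a non-empty $\omega$-regular team $L$ whose traces all have the same first label, one can compute a structure $\calK$ such that $T(\calK)\vDash\phi\LR L\vDash\phi$ for all $\phi\in\LTL$.
\end{corollary}

\begin{proof}
Take a B\"uchi automaton for $L$, and delete the states from which no word is accepted.
The states of $\calK$ are the remaining transitions, each labeled with its letter, and a new root labeled with the common first label.
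Each transition has an edge to every transition that can follow it.
The root has an edge to every transition that can be the second one of a run.
Then $L\subseteq T(\calK)$, and every prefix of a trace of $\calK$ extends to a trace in $L$.
So $T(\calK)$ lies in the Cantor closure of $L$.
Now apply Lemma~\ref{lem:dense} and downward closure.
\end{proof}

\subsection{The smaller fragments}

\begin{theorem}\label{thm:one-sided}
Model checking is in $\Sigma^0_1$ for $\LTL(\X,\F,\mathsf{U})$, and in $\Pi^0_1$ for $\LTL(\X,\G,\mathsf{R})$.
\end{theorem}

\begin{proof}
Write $(T,i)\vDash\phi$ for $T^i\vDash\phi$.
Every split of $T^i$ comes from a split of $T$, so the semantic clauses can be read as clauses for such pairs.
For $d\in\N$, define $\vDash^+_d$ and $\vDash^-_d$ by the same clauses, except for literals at times $i\ge d$.
These always hold under $\vDash^+_d$, and they hold only in the empty team under $\vDash^-_d$.
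By monotonicity of the clauses,
\[
{\vDash^-_d}\;\subseteq\;{\vDash^-_{d+1}}\;\subseteq\;{\vDash}\;\subseteq\;{\vDash^+_{d+1}}\;\subseteq\;{\vDash^+_d}.
\]
By induction on formulas, $\vDash^\pm_d$ is downward closed, depends only on the set of prefixes of length $d$ in $T$, and does not distinguish between the times $i\ge d$.
So all time quantifiers can be bounded by $d$, and $(T(\calK),0)\vDash^\pm_d\phi$ is decidable, uniformly in $\calK$, $d$ and $\phi$.

If $\phi\in\LTL(\X,\F,\mathsf{U})$ and $(T,i)\vDash\phi$, then $(T,i)\vDash^-_d\phi$ for some $d$.
This follows by induction, since each of these clauses is witnessed by finitely many statements about subformulas.
The first claim follows.

For the second claim, let $\phi\in\LTL(\X,\G,\mathsf{R})$ and $(T,i)\vDash^+_d\phi$ for all $d$.
We show $(T,i)\vDash\phi$ by induction.
Literals, $\land$, $\X$ and $\G$ are immediate.
The clause for $\mathsf{R}$ is a conjunction of finite disjunctions.
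In each of these, one disjunct holds for infinitely many $d$, and hence for all $d$.

Finally, let $\phi=\psi_1\lor\psi_2$.
For every $d$, choose a split $T=S_{1,d}\cup S_{2,d}$ with $(S_{s,d},i)\vDash^+_d\psi_s$ for $s=1,2$.
Fix a non-principal ultrafilter on $\N$.
Let $S_s$ contain those $t\in T$ for which $\{d\mid t\in S_{s,d}\}$ is in the ultrafilter.
Then $T=S_1\cup S_2$.
Given $d$, pick a finite $S\subseteq S_s$ that has the same prefixes of length $d$ as $S_s$.
Then $S\subseteq S_{s,e}$ for some $e\ge d$.
So $(S,i)\vDash^+_d\psi_s$, and therefore $(S_s,i)\vDash^+_d\psi_s$.
As $d$ was arbitrary, the induction hypothesis gives $(S_s,i)\vDash\psi_s$.
\end{proof}

The next result is contained in the decidability of the left-flat fragment~\cite{VHFKY}.
We include a short argument.

\begin{proposition}\label{prop:decidable}
Model checking is decidable for $\LTL(\X,\G)$, for $\LTL(\X,\F)$, and for all $\LTL$-formulas of temporal depth at most one.
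\end{proposition}

\begin{proof}
Literals are flat, and $\land,\lor,\X,\G$ preserve flatness.
So the first case is classical model checking.
In the other two cases, each occurrence of $\F$, $\mathsf{U}$ or $\mathsf{R}$ is evaluated at only one time.
It selects one witnessing time, where $\mathsf{R}$ may also choose never to be released.
Once these finitely many choices $\bar k$ are fixed, what remains is a condition $\beta(t,\bar k)$ on single traces that is first-order over $(\N,<)$.
Hence $T(\calK)\vDash\phi$ iff $\exists\bar k\,\forall t\in T(\calK):\beta(t,\bar k)$, and this is an $\MSO$-sentence over $(\N,<)$.
\end{proof}

\section{From counter machines to model checking}\label{sec:mc}

\subsection{Representing runs by functions}

A \emph{machine} has three counters, numbered $0,1,2$, a finite set of states with an initial state $q_0$, and transitions numbered $0,\dots,m-1$.
A transition $\delta$ has a source state, a target state, and for each counter $r$ an update relation $u_r(\delta)\subseteq\N^2$.
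The update relates the old value $x$ to the new value $x'$, and is one of
\[
x'=x,\qquad x'=x+1,\qquad x'=x-1,\qquad x'=x=0,\qquad x'\text{ arbitrary}.
\]
We call the last one a \emph{guess}.
A \emph{run} of length $n\le\omega$ is a sequence $(\delta_i,x_{i,0},x_{i,1},x_{i,2})_{i<n}$ of transitions and counter values.
Here $\delta_0$ has source $q_0$, the target of each transition is the source of the next, and $(x_{i-1,r},x_{i,r})\in u_r(\delta_i)$, with $x_{-1,r}\dfn0$.

For machines without guesses, it is $\Sigma^0_1$-hard to decide whether some run ends in a given state, and $\Pi^0_1$-hard to decide whether there is an infinite run.
Both follow from the halting problem for two-counter machines~\cite{Minsky}.

With guesses, the existence of an infinite run is $\Sigma^1_1$-hard.
Indeed, it is $\Sigma^1_1$-hard to decide whether a non-deterministic two-counter machine has a computation that visits its initial state infinitely often~\cite{AH}.
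Let the third counter be guessed by all transitions with source $q_0$, and decremented by all others.
Then exactly these computations extend to infinite runs.

\smallskip

Call a function $f$ \emph{forward} if $f(j)\ge j$ on its domain.
The \emph{code} of a run of length $n$ is the forward function on $[0,3n)$ given by
\[
f(3i+r)\dfn 3i+r+m\cdot x_{i,r}+\delta_i .
\]
Accordingly, for $k\ge j$ let $\delta(j,k)$ and $x(j,k)$ be the remainder and the quotient of $k-j$ on division by $m$.
Consider a quadruple $(j,k,j',k')$ with $k\ge j$ and $k'\ge j'$, and write $\delta,x$ and $\delta',x'$ for the values decoded from its two halves.
The quadruple is \emph{bad} if one of the following holds:
\begin{enumerate}
\item $j=j'$ and $k\ne k'$;
\item $\lfloor j/3\rfloor=\lfloor j'/3\rfloor$ and $\delta\ne\delta'$;
\item $j<3$, and the source of $\delta$ is not $q_0$ or $(0,x)\notin u_j(\delta)$;
\item $j'=j+3$, and the target of $\delta$ is not the source of $\delta'$ or $(x,x')\notin u_{j\bmod 3}(\delta')$.
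\end{enumerate}

\begin{lemma}\label{lem:bad}
Let $n\le\omega$, and let $f_1,f_2\colon[0,3n)\to\N$ be forward.
Then no quadruple $(j,f_1(j),j',f_2(j'))$ is bad iff $f_1=f_2$ and this function is the code of a run of length $n$.
Moreover, badness is effectively a Boolean combination of conditions $y\le z+c$, $y\le c$ and $y\equiv c\pmod{3m}$, where $y,z$ are among $j,k,j',k'$ and the $c$ are integer constants.
\end{lemma}

\begin{proof}
Avoiding 1.\ means that $f_1=f_2$.
Avoiding 2.\ means that the three positions of each step carry the same transition.
Avoiding 3.\ and 4.\ is then the definition of a run.

For the second claim, $\delta$ and $\delta'$ are determined by residues modulo $m$.
For a constant $e$, we have $x=e$ iff $j+em\le k<j+(e+1)m$.
If $j'=j+3$, then
\begin{equation}\label{eq:step}
x'=x+e\;\LR\;k'=k+3+em+\delta'-\delta .
\end{equation}
The claim follows by a case distinction over the residues modulo $3m$.
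\end{proof}

Conditions of this form are $\MSO$-definable over $(\N,<)$, and they keep their form when the numbers are shifted or scaled by constants.
For this reason, all teams constructed below are effectively $\omega$-regular.

\subsection{A hard formula with one proposition}

For a set $Z$ of positive integers, let $t_Z$ be the trace on which $p$ is false exactly at the positions in $Z$.
Say that $Z$ is \emph{free} for a function $h\colon\N\to\N$ if there is no $y\in Z$ with $h(y)\in Z$.

\begin{lemma}\label{lem:free}
A team $\{t_Z\mid Z\in\calZ\}$ satisfies $\G(p\lor\F p)\lor\G(p\lor\F p)$ iff there are forward functions $h_1,h_2\colon\N\to\N$ such that every $Z\in\calZ$ is free for $h_1$ or for $h_2$.
\end{lemma}

\begin{proof}
By~\eqref{eq:select}, a subteam satisfies $\G(p\lor\F p)$ iff for every time $y$ there is a time $h(y)\ge y$ at which all its traces $t_Z$ with $y\in Z$ have $p$.
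This says that all its sets $Z$ are free for one forward function $h$.
Apply this to both parts of the split.
\end{proof}

The idea is to let $h_1$ and $h_2$ both store the code of a run.
A set with four elements can then forbid a bad quadruple.
To keep the two functions from interfering, we divide the positive integers into six classes.
For $s\in\{1,2\}$ and $j\in\N$, let
\[
a_s(j)\dfn 6j+s,\qquad v_s(j)\dfn 6j+2+s,\qquad w_s(j)\dfn 6j+4+s .
\]
The positions $a_s(j)$ and $v_s(j)$ serve as the arguments and values of $h_s$.
The positions $w_s(j)$ absorb the images of all other points.
Write $\bar s\dfn 3-s$.
Given a machine, let $\calZ$ consist of the following sets:
\begin{enumerate}
\item[(Z1)] for $s\in\{1,2\}$, the set $Y_s$ of all positive integers that are not of the form $v_s(k)$ or $w_s(k)$;
\item[(Z2)] the sets $\{a_s(j),\,w_s(k),\,a_{\bar s}(k+1),\,y\}$, for $s\in\{1,2\}$, $j\le k<l$ and $y\in\{v_{\bar s}(l),w_{\bar s}(l)\}$;
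\item[(Z3)] the sets $\{a_1(j),\,v_1(k),\,a_2(j'),\,v_2(k')\}$, for all bad quadruples $(j,k,j',k')$.
\end{enumerate}

\begin{lemma}\label{lem:main}
The machine has an infinite run iff there are forward functions $h_1,h_2$ such that every $Z\in\calZ$ is free for one of them.
\end{lemma}

\begin{proof}
Let $f$ be the code of an infinite run.
Put $h_s(a_s(j))\dfn v_s(f(j))$.
Let $h_s$ send every other point to the least strictly larger position of the form $w_s(k)$.
Then $h_s$ is forward and takes no value in $Y_s$, so $Y_s$ is free for $h_s$.

In a set of type (Z2), the only element that can be a value of $h_s$ is $w_s(k)$.
It is not the image of $a_s(j)$.
The other three elements are at least $w_s(k)$, and $h_s$ increases them strictly.
So the set is free for $h_s$.

A set of type (Z3) is free for $h_1$ unless $f(j)=k$, and free for $h_2$ unless $f(j')=k'$.
By Lemma~\ref{lem:bad}, these two equations do not both hold.

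\smallskip

Conversely, let $h_1,h_2$ be given.
The point $1$ belongs to both $Y_1$ and $Y_2$, and every positive integer belongs to one of them.
So no forward function makes both sets free.
After exchanging the two functions if necessary, $Y_s$ is free for $h_s$, for $s=1,2$.
Since $a_s(j)\in Y_s$ and $h_s$ is forward,
\begin{equation}\label{eq:range}
h_s(a_s(j))\in\{v_s(k),w_s(k)\mid k\ge j\}\qquad\text{for all }s\text{ and }j .
\end{equation}
Suppose that $h_s(a_s(j))=w_s(k)$, and let $y\dfn h_{\bar s}(a_{\bar s}(k+1))$.
By~\eqref{eq:range}, the set $\{a_s(j),w_s(k),a_{\bar s}(k+1),y\}$ is of type (Z2).
It is free for neither function, a contradiction.

Hence $h_s(a_s(j))=v_s(f_s(j))$ for forward functions $f_1,f_2\colon\N\to\N$.
If some quadruple $(j,f_1(j),j',f_2(j'))$ were bad, then its set of type (Z3) would be free for neither function.
By Lemma~\ref{lem:bad}, $f_1$ is the code of an infinite run.
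\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plain}]
The team $\{t_Z\mid Z\in\calZ\}$ is non-empty and effectively $\omega$-regular, and all its traces begin with $\{p\}$.
Corollary~\ref{cor:regular} turns it into a structure $\calK$.
By Lemmas~\ref{lem:free} and~\ref{lem:main}, $T(\calK)$ satisfies $\G(p\lor\F p)\lor\G(p\lor\F p)$ iff the machine has an infinite run.
This proves $\Sigma^1_1$-hardness.
The upper bound is Theorem~\ref{thm:sigma11-upper}.
\end{proof}

\subsection{The until and release fragments}

It remains to treat $\mathsf{U}$ and $\mathsf{R}$ on their own.
Here the machines have no guesses.
We use a formula $\psi_1\lor\psi_2$, where $\psi_s$ is a copy of a formula $\psi$ over $\{a,b,c\}$ in its own propositions $a_s,b_s,c_s$.

A \emph{probe} is one of the traces over $\{a,b,c\}$ in the table below, where $k\ge j$.
Each probe has the label $\{c\}$ at position $0$.
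The table lists all other occurrences of propositions.
It also says when we call the probe \emph{true} of a number $n$ and a function $f$.
\begin{center}
\begin{tabular}{lll}
\toprule
probe & occurrences & true if\\
\midrule
$[j\mapsto k]$ & $a$ at $j+1$, \ $b$ at $k+1$ & $f(j)$ is defined and equals $k$\\
$[j\mapsto{\ge}k]$ & $a$ at $j+1$, \ $c$ at $k+1$ & $f(j)\ge k$\\
$[l]$ & $c$ at $l+1$ & $n=l$\\
\bottomrule
\end{tabular}
\end{center}
A pair of probes is read as one trace, with the first probe written in $a_1,b_1,c_1$ and the second in $a_2,b_2,c_2$.
All these traces have the same first label, so Corollary~\ref{cor:regular} applies to the teams below.

\begin{theorem}\label{thm:until}
Model checking is $\Sigma^0_1$-hard for a fixed formula of $\LTL_2(\mathsf{U})$.
\end{theorem}

\begin{proof}
Let $\psi\dfn(\neg a\lor(\top\U\neg b))\U\neg c$, and consider a team of probes of the forms $[j\mapsto k]$ and $[l]$.
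We claim that it satisfies $\psi$ iff there are $n\in\N$ and a forward $f\colon[0,n)\to\N$ of which none of its probes is true.

This is clear for the empty team.
Otherwise $\neg c$ fails at time $0$, so the outer $\mathsf{U}$ must select a time $n+1$, and the probe $[n]$ must be absent.
Its left argument holds at time $0$.
By~\eqref{eq:select}, it holds at time $j+1$ iff there is a value $f(j)\ge j$ such that the probe $[j\mapsto f(j)]$ is absent.
This proves the claim.

Given a machine and a state $q$, let $L$ consist of the pairs
\begin{itemize}
\item $([j\mapsto k],[j'\mapsto k'])$, for all bad quadruples $(j,k,j',k')$;
\item $([l],[l'])$, whenever $l\ne l'$ or $l$ is not a positive multiple of $3$;
\item $([j+1],[j\mapsto k])$, whenever $k\ge j$ and the target of $\delta(j,k)$ is not $q$.
\end{itemize}
By the claim, $L\vDash\psi_1\lor\psi_2$ iff there are $(n_1,f_1)$ and $(n_2,f_2)$ such that no pair in $L$ has its first probe true of $(n_1,f_1)$ and its second true of $(n_2,f_2)$.
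The second group of pairs says that $n_1=n_2$ is a positive multiple of $3$.
By Lemma~\ref{lem:bad}, the first group then says that $f_1=f_2$ is the code of a run.
The third group says that this run ends in $q$.
\end{proof}

\begin{theorem}\label{thm:release}
Model checking is $\Pi^0_1$-hard for a fixed formula of $\LTL_2(\mathsf{R})$.
\end{theorem}

\begin{proof}
Let $\psi\dfn\bot\R(\neg a\lor(\neg b\R\neg c))$, and consider a team of probes of the forms $[j\mapsto k]$ and $[j\mapsto{\ge}k]$.
By~\eqref{eq:select}, it satisfies $\psi$ iff, for every $j$, the probes with $a$ at $j+1$ satisfy $\neg b\R\neg c$ at that time.
This can happen in two ways.
Either there is a time $k+1\ge j+1$ at which none of them has $b$, and none has $c$ from $j+1$ up to and including $k+1$.
Then we put $f(j)\dfn k$.
Or none of them has $c$ at any time from $j+1$ on, and we put $f(j)\dfn\infty$.
Thus the team satisfies $\psi$ iff there is a forward $f\colon\N\to\N\cup\{\infty\}$ of which none of its probes is true.

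Given a machine, let $L$ consist of the pairs $([j\mapsto k],[j'\mapsto k'])$ for all bad quadruples, together with the following pairs and their mirror images:
\begin{itemize}
\item $([j\mapsto{\ge}\,j+2m],\,[0\mapsto{\ge}0])$, for $j<3$;
\item $([j+3\mapsto{\ge}\,k+3+2m],\,[j\mapsto k])$, for $k\ge j$.
\end{itemize}
Suppose $L\vDash\psi_1\lor\psi_2$, witnessed by $f_1$ and $f_2$.
The probe $[0\mapsto{\ge}0]$ is always true, so both functions are finite on $\{0,1,2\}$.
By the last group of pairs, $f_s(j+3)$ is finite whenever $f_{\bar s}(j)$ is.
So both functions are finite everywhere, and by Lemma~\ref{lem:bad} they code an infinite run.

Conversely, let $f$ be the code of an infinite run.
Without guesses, a counter grows by at most one in each step.
Hence $f(j)<j+2m$ for $j<3$, and $f(j+3)<f(j)+3+2m$ by~\eqref{eq:step}.
So no pair in $L$ has both probes true of $f$, and $L\vDash\psi_1\lor\psi_2$.
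\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fragments}]
The four rows of the table cover all sets $\calO$.
The decidable cases are Proposition~\ref{prop:decidable}.
The second and third rows follow from Theorems~\ref{thm:one-sided}, \ref{thm:until} and~\ref{thm:release}.
The last row follows from Theorem~\ref{thm:plain}, because $\F\phi\equiv\top\U\phi$ and $\G\phi\equiv\bot\R\phi$, and these replacements preserve the temporal depth.
\end{proof}

\section{Conclusion}

We have determined the degree of undecidability of model checking for every fragment of synchronous team LTL that is given by a set of operators, a depth bound, and the presence or absence of Boolean negation.
With negation, one proposition and one unnested operator other than $\X$ already give the full complexity of third-order arithmetic, for satisfiability as well.
Without negation, model checking is still highly undecidable, but it does not go beyond $\Sigma^1_1$, whichever generalized atoms are added.
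Negation is thus the cause of the jump from $\Sigma^1_1$ to third-order arithmetic, whereas undecidability itself comes from splitting a team below a temporal operator.

Some finer questions remain.
Our formulas for $\mathsf{U}$ alone and $\mathsf{R}$ alone use six propositions, and we have not determined how many are needed.
We have not classified the exact complexity of the decidable fragments.
Finally, the nesting depth of $\sneg$ is unbounded in Section~\ref{sec:sat}, and it would be interesting to know the complexity of model checking at each fixed nesting depth.

\end{document}
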